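\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prpstn}[thrm]{Proposition}
\newtheorem{lmm}[thrm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmrk}[thrm]{Remark}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Two heat equations with a coupling of order one]
{Null controllability of two heat equations with a coupling of order one:
a short proof of the sharp result}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two heat equations on an interval, coupled in cascade by a first order
operator $p(x)\partial_x+q(x)$ and driven by one localized force. The main theorem of
Duprez (2017) asserts null controllability in any time whenever the coupling is not
zero in the control region. As Dupouy observed, this assertion has exceptions. We give
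a short and self-contained proof of it in all the cases where it is true, for
coefficients which are only bounded. In the other cases, we show that the data which
can be steered to zero form a hyperplane. The idea is to bring the first component to
rest and then to use this component as a control for the second one. Only scalar
moment problems remain, and they are solved by explicit series.
\end{abstract}

\subjclass[2020]{93B05, 35K40}
\keywords{Null controllability, parabolic systems, first order coupling, moment method}
\maketitle

\section{Introduction and main results}

Fix a time $T>0$ and a nonempty interval $\omega:=(a,b)\subseteq(0,\pi)$, and write
$Q_T:=(0,\pi)\times(0,T)$. This paper deals with the system
\begin{equation}\label{syst}
\left\{\begin{array}{ll}
\partial_ty_1-\partial_{xx}y_1=\one_\omega v&\text{in }Q_T,\\
\partial_ty_2-\partial_{xx}y_2+p(x)\partial_xy_1+q(x)y_1=0&\text{in }Q_T,\\
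y(0,\cdot)=y(\pi,\cdot)=0&\text{on }(0,T),\\
y(\cdot,0)=y^0&\text{in }(0,\pi),
\end{array}\right.
\end{equation}
with state $y=(y_1,y_2)$, datum $y^0=(y_1^0,y_2^0)\in L^2(0,\pi)^2$, control
$v\in L^2(Q_T)$ and real coefficients $p,q\in L^\infty(0,\pi)$. Solving the two heat
equations one after the other yields a unique solution, whose components belong to
\[
L^2(0,T;H^1_0(0,\pi))\cap H^1(0,T;H^{-1}(0,\pi))\subset\mathcal C([0,T];L^2(0,\pi)).
\]
We use the standard terminology.
\begin{itemize}
\item \emph{Null controllability} at time $T$ means that every $y^0$ is steered to
$y(T)=0$ by some control.
\item \emph{Approximate controllability} at time $T$ means that, for every $y^0$, the
reachable states $y(T)$ are dense in $L^2(0,\pi)^2$.
\end{itemize}

When $p\equiv0$ and $q$ or $-q$ has a positive lower bound on a subinterval of
$\omega$, null controllability follows from Carleman estimates \cite{GBdT}. When
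$p\equiv 0$ and $q$ vanishes in $\omega$, approximate controllability is characterized
in \cite{BO}, and null controllability may require a positive minimal time
\cite{AKBGBdT,BM}. Couplings of order one are treated in \cite{Gue,BCGdT,DL16,DL18}
under structural or geometric conditions.

For System \eqref{syst}, the main theorem of Duprez \cite[Th.~1.1]{Dup} states that
null controllability holds at any time if
$p\in W^1_\infty(0,\pi)\cap W^2_\infty(\omega)$,
$q\in L^\infty(0,\pi)\cap W^1_\infty(\omega)$ and
\begin{equation}\label{meet}
(\operatorname{Supp}p\cup\operatorname{Supp}q)\cap\omega\neq\varnothing,
\end{equation}
that is, $p$ and $q$ are not both zero almost everywhere in $\omega$.
\emph{In this generality the statement is false.} This was shown by Dupouy
\cite[Cor.~3.1]{Dupouy}; a related example, with a potential in the second equation,
had been given by Duprez and Lissy \cite{DL18}. Here is a counterexample valid for
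every $\omega$. If
\begin{equation}\label{example}
p(x)=\sin x\qquad\text{and}\qquad q(x)=2\cos x,
\end{equation}
then $(p\,\partial_xy_1+qy_1)\sin x=\partial_x(y_1\sin^2x)$. Therefore, for any control,
\[
\int_0^\pi y_2(x,T)\sin x\,dx=e^{-T}\int_0^\pi y_2^0(x)\sin x\,dx .
\]

The most that one can do is thus to prove the conclusion of \cite[Th.~1.1]{Dup} for
all the pairs $(p,q)$ for which it holds, and to identify the others. Our goal is to do
this by an elementary argument. Denote by $\ps{\cdot}{\cdot}$ the scalar product of
$L^2(0,\pi)$, and let $\varphi_k(x):=\sqrt{2/\pi}\,\sin(kx)$ and
$D:=H^2(0,\pi)\cap H^1_0(0,\pi)$. For $k\in\mathbb N^*$ we set
\begin{align*}
\ell_k(w)&:=\ps{pw'+qw}{\varphi_k}\qquad\text{for }w\in H^1_0(0,\pi),\\
E_k&:=\{w\in D:\ w''+k^2w=0\text{ a.e. in }(0,\pi)\setminus\omega\}.
\end{align*}
Note that $\mathcal C_c^\infty(\omega)\subset E_k$. The main result reads as follows.

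\begin{thrm}\label{th main}
Let $p,q\in L^\infty(0,\pi)$ satisfy \eqref{meet}, and let $T>0$.
\begin{enumerate}
\item If
\begin{equation}\label{cond}
\ell_k\not\equiv0\text{ on }E_k\quad\text{for all }k\in\mathbb N^*,
\end{equation}
then System \eqref{syst} is null and approximately controllable at time $T$.
\item Otherwise, \eqref{cond} fails for exactly one index $m$, and System \eqref{syst}
is neither null nor approximately controllable at time $T$. Moreover, there is
$\psi\in L^2(0,\pi)$, independent of $T$ and equal to zero in $\omega$, such that
$y^0$ can be steered to zero at time $T$ if and only if
\[
\ps{y_1^0}{\psi}+\ps{y_2^0}{\varphi_m}=0 .
\]
\end{enumerate}
\end{thrm}

For Lipschitz $p$, and in particular under the hypotheses of \cite{Dup}, the
exceptions can be expressed with the quantities used in that paper,
\[
I_k(p,q):=\int_0^\pi\bigl(q-\tfrac12p'\bigr)\varphi_k^2
\qquad\text{and}\qquad
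I_{a,k}(p,q):=\int_0^a\bigl(q-\tfrac12p'\bigr)\varphi_k^2 .
\]

\begin{thrm}\label{th lip}
Let $p\in W^1_\infty(0,\pi)$ and $q\in L^\infty(0,\pi)$ satisfy \eqref{meet}. Then
System \eqref{syst} is null controllable at every time $T>0$, unless some
$m\in\mathbb N^*$ satisfies the three equalities
\begin{equation}\label{exception}
(p\varphi_m)'=q\varphi_m\ \text{ a.e. in }\omega,\qquad I_m(p,q)=0,\qquad
I_{a,m}(p,q)=\tfrac12\,p(a)\varphi_m(a)^2 .
\end{equation}
In that case, the second item of Theorem \ref{th main} applies.
\end{thrm}

These results relate to the earlier ones in the following way.
\begin{enumerate}
\item The closest work is Dupouy's thesis \cite{Dupouy}, which allows Sturm--Liouville
operators and open sets $\omega$, with $p\in W^1_\infty(0,\pi)$. Its Theorem 3.2
characterizes approximate controllability through Fattorini's test \cite{Fat};
Conditions \eqref{cond} and \eqref{exception} are reformulations of this test and of
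its failure. Its Section 4 studies null controllability by the moment method. For
Lipschitz $p$ we therefore claim no priority for the criterion. Our contribution is
the proof.
\item Both \cite{Dup} and \cite{Dupouy} work with the generalized eigenfunctions of the
coupled operator and with a family biorthogonal to the functions $e^{-k^2t}$ and
$te^{-k^2t}$. The proof in \cite{Dup} also needs successive changes of unknown,
Diophantine estimates and, when $p=0$ in $\omega$, the result of \cite{GBdT}. We use
none of these tools, and we do not invoke any controllability theorem or criterion.
\item The coefficients are never differentiated in the proof of Theorem \ref{th main}.
Under \eqref{meet}, this settles the case of bounded coefficients, which is left open
in the remark following \cite[Th.~1.2]{Dup}.
\end{enumerate}

The proof rests on one observation. Once $y_1$ has been brought to zero, it can be made
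to follow any regular function which starts from zero and is supported in $\omega$: it
suffices to \emph{define} $v:=\partial_ty_1-\partial_{xx}y_1$. The second equation is
then a scalar heat equation with control $y_1$, and this control acts on the $k$-th
Fourier mode through $\ell_k$. Reading the control off the equation is an idea of the
fictitious control method \cite{GBPG,CL,DL16}. That method goes on to invert a
differential operator locally, whereas here we only solve one scalar equation
$\ell_k(w_k)=1$ for each $k$. The moment method is due to Fattorini and Russell
\cite{FR}, and space profiles depending on the mode are used in \cite{Lag,ABM}.

\begin{rmrk}
The last term of \eqref{exception} locates the gap in \cite{Dup}. In Section 3.2 of that
paper (Step 3, Case 2), the integral
$\int_0^\alpha(q\varphi_m-(p\varphi_m)')\varphi_m$ is identified with
$I_{\alpha,m}(p,q)$. The two differ by the boundary term
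$\frac12p(\alpha)\varphi_m(\alpha)^2$.
\end{rmrk}

Section \ref{sec prelim} provides the time and space profiles from which the controls
are built in Section \ref{sec moment}. Theorems \ref{th main} and \ref{th lip} are
deduced in Sections \ref{sec main} and \ref{sec lip}, and Section \ref{sec comments}
contains some comments.

\section{Preliminary results}\label{sec prelim}

Throughout, $C$ denotes a positive constant independent of $k$.

\subsection{Biorthogonal family}

The first lemma is a variant of a classical result \cite{FR}. For completeness we prove
it, using a series of derivatives of a Gevrey function as in the flatness approach
\cite{MRR}.

\begin{lmm}\label{lem time}
For every $T>0$ there are functions $\theta_k\in\mathcal C^1([0,T])$, vanishing at $0$
and at $T$, such that for all $j,k\in\mathbb N^*$
\[
\int_0^T\theta_k(t)e^{j^2t}\,dt=\delta_{jk}
\qquad\text{and}\qquad
\|\theta_k\|_{\mathcal C^1([0,T])}\leqslant Ce^{-k^2T/2}.
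\]
\end{lmm}

\begin{proof}
Let $\rho(t):=e^{-1/t^2}$ for $t>0$ and $\rho(t):=0$ for $t\leqslant0$. For $t>0$,
Cauchy's estimate on the circle $|z-t|=t/2$ gives
$|\rho^{(n)}(t)|\leqslant n!\,(2/t)^ne^{-2/(9t^2)}\leqslant3^n(n!)^{3/2}$. Set
$g(t):=c\,\rho(t-T/2)\rho(T-t)$, with $c>0$ such that $\int g=1$. Then $g$ is smooth,
nonnegative, supported in $[T/2,T]$, and $|g^{(n)}|\leqslant c\,6^n(n!)^{3/2}$. Define
\[
P_k(z):=\prod_{j\neq k}\Bigl(1+\frac z{j^2}\Bigr)=\sum_{n\geqslant0}c_{k,n}z^n
\qquad\text{and}\qquad
h_k:=\sum_{n\geqslant0}c_{k,n}\,g^{(n)} .
\]
The product over all $j\geqslant1$ equals $\sinh(\pi\sqrt z)/(\pi\sqrt z)$. Hence
\[
0\leqslant c_{k,n}\leqslant\frac{\pi^{2n}}{(2n+1)!}
\qquad\text{and}\qquad
|P_k(-k^2)|=\lim_{s\to k}\Bigl|\frac{\sin(\pi s)}{\pi s\,(1-s^2/k^2)}\Bigr|=\frac12 .
\]
By the first bound, the series defining $h_k$ converges in $\mathcal C^1([0,T])$ and
$\|h_k\|_{\mathcal C^1}\leqslant C$. Moreover $h_k(0)=h_k(T)=0$. Integrating each term
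by parts, we find
\[
\int_0^Th_k(t)e^{j^2t}\,dt=P_k(-j^2)\int_0^Tg(t)e^{j^2t}\,dt .
\]
This number is zero for $j\neq k$. For $j=k$ its modulus is at least
$\frac12e^{k^2T/2}$, and dividing $h_k$ by it gives $\theta_k$.
\end{proof}

\subsection{Space profiles}

We call an index $k\in\mathbb N^*$ \emph{degenerate} if $\ell_k$ vanishes on
$\mathcal C_c^\infty(\omega)$. Assumption \eqref{meet} enters the proof only through the
next lemma.

\begin{lmm}\label{lem space}
Assume \eqref{meet}. Then at most one index is degenerate. For the other indices $k$,
there are $w_k\in\mathcal C_c^\infty(\omega)$ such that
\[
\ell_k(w_k)=1\qquad\text{and}\qquad\|w_k\|_{H^2(0,\pi)}\leqslant Ck^2 .
\]
\end{lmm}

\begin{proof}
If two distinct indices $k$ and $m$ are degenerate, then for all
$\chi\in\mathcal C_c^\infty(\omega)$
\[
0=\ell_k(\chi\varphi_m)-\ell_m(\chi\varphi_k)
=\int_\omega\chi\,p\,(\varphi_m'\varphi_k-\varphi_k'\varphi_m).
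\]
The last factor is a nonzero trigonometric polynomial, so $p=0$ a.e. in $\omega$. Then
$0=\ell_m(\chi)=\int_\omega\chi q\varphi_m$ for all $\chi$, so $q=0$ a.e. in $\omega$.
This contradicts \eqref{meet}.

If $p$ is not zero a.e. in $\omega$, choose $\chi\in\mathcal C_c^\infty(\omega)$ with
$\int\chi p=\pi$ and put $u_k:=-k^{-2}\chi\varphi_k'$. Otherwise, choose
$\chi\in\mathcal C_c^\infty(\omega)$ with $\int\chi q=\pi$ and put $u_k:=\chi\varphi_k$.
We have, respectively,
\[
\ell_k(u_k)=\int_\omega\chi p\,\varphi_k^2
-\frac1{k^2}\int_\omega(p\chi'+q\chi)\varphi_k'\varphi_k
\qquad\text{and}\qquad
\ell_k(u_k)=\int_\omega\chi q\,\varphi_k^2 .
\]
Since $\varphi_k^2=(1-\cos2kx)/\pi$ and $|\varphi_k'\varphi_k|\leqslant k$, the
Riemann--Lebesgue lemma gives $\ell_k(u_k)\to1$ in both cases. As
$\|u_k\|_{H^2}\leqslant Ck^2$, we can take $w_k:=u_k/\ell_k(u_k)$ for large $k$. For
the finitely many remaining nondegenerate indices, any
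$w_k\in\mathcal C_c^\infty(\omega)$ with $\ell_k(w_k)=1$ is suitable.
\end{proof}

\section{Resolution of the moment problems}\label{sec moment}

\subsection{Reduction to scalar moment problems}

Given a solution of System \eqref{syst} and $k\in\mathbb N^*$, consider the moments
\[
V_k:=\int_0^Te^{k^2t}\,\one_\omega v(t)\,dt\in L^2(0,\pi)
\qquad\text{and}\qquad
Y_k:=\int_0^Te^{k^2t}y_1(t)\,dt\in H^1_0(0,\pi).
\]
Multiplying the first equation by $e^{k^2t}$ and integrating in time, we get
\begin{equation}\label{eq Y}
Y_k''+k^2Y_k=e^{k^2T}y_1(T)-y_1^0-V_k .
\end{equation}
In particular $Y_k\in D$. Testing the two equations against $e^{k^2t}\varphi_k$, we get
\begin{align}
e^{k^2T}\ps{y_1(T)}{\varphi_k}&=\ps{y_1^0}{\varphi_k}+\ps{V_k}{\varphi_k},\label{mom1}\\
e^{k^2T}\ps{y_2(T)}{\varphi_k}&=\ps{y_2^0}{\varphi_k}-\ell_k(Y_k).\label{mom2}
\end{align}
We will cancel the right-hand sides of \eqref{mom1} and \eqref{mom2} on successive time
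intervals. The unknown is $v$ for the first problem and $y_1$ for the second.

\subsection{Construction of the controls}

\begin{prpstn}\label{prop controls}
Assume \eqref{meet}, and let $m$ denote the degenerate index if there is one. Let $T>0$
and $y^0\in L^2(0,\pi)^2$.
\begin{enumerate}
\item[(i)] Some control gives $y_1(T)=0$.
\item[(ii)] Suppose that $y_1^0=0$, that $m$ exists and that $\ell_m\not\equiv0$ on
$E_m$. Then some control gives $y_1(T)=0$ and $\ps{y_2(T)}{\varphi_m}=0$.
\item[(iii)] Suppose that $y_1^0=0$ and, if $m$ exists, that
$\ps{y_2^0}{\varphi_m}=0$. Then some control gives $y(T)=0$.
\end{enumerate}
\end{prpstn}

\begin{proof}
Let $\theta_k$ and $w_k$ be given by Lemmas \ref{lem time} and \ref{lem space}.

\smallskip
(i) The numbers $\mu_k:=\int_\omega\varphi_k^2$ are positive and tend to
$|\omega|/\pi$. Hence
\[
v(x,t):=-\sum_{k\geqslant1}\mu_k^{-1}\ps{y_1^0}{\varphi_k}\,\theta_k(t)\varphi_k(x)
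\]
converges in $L^2(Q_T)$. For this control
$\ps{V_k}{\varphi_k}=-\ps{y_1^0}{\varphi_k}$ for all $k$, so $y_1(T)=0$ by \eqref{mom1}.

\smallskip
(ii) Choose $w\in E_m$ with $\ell_m(w)=\ps{y_2^0}{\varphi_m}$. Since $m$ is degenerate,
both properties are preserved when an element of $\mathcal C_c^\infty(\omega)$ is added
to $w$. We may therefore assume that $\ps w{\varphi_m}=0$. The function $f:=w''+m^2w$
vanishes outside $\omega$ and is orthogonal to $\varphi_m$. We take
\[
v(x,t):=-\theta_m(t)f(x),
\]
so that $V_m=-f$ and $V_k=0$ for $k\neq m$. By \eqref{mom1}, $y_1(T)=0$. Now
\eqref{eq Y} reads $Y_m''+m^2Y_m=f$, so $Y_m-w$ is a multiple of $\varphi_m$. The datum
and the source of the first equation are orthogonal to $\varphi_m$, hence so are
$y_1(t)$ for all $t$, and $Y_m$. It follows that $Y_m=w$, and \eqref{mom2} gives
$\ps{y_2(T)}{\varphi_m}=0$.

\smallskip
(iii) If $m$ exists, put $w_m:=0$. Since $\sum_kk^2e^{-k^2T/2}<\infty$, the series
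\[
z(x,t):=\sum_{k\geqslant1}\ps{y_2^0}{\varphi_k}\,\theta_k(t)w_k(x)
\]
converges in $\mathcal C^1([0,T];D)$, and $z(\cdot,0)=z(\cdot,T)=0$. The control
$v:=\partial_tz-\partial_{xx}z$ belongs to $L^2(Q_T)$. It vanishes a.e. outside
$\omega\times(0,T)$, as does each term of its series. By uniqueness $y_1=z$. Thus
$y_1(T)=0$ and $Y_k=\ps{y_2^0}{\varphi_k}w_k$. Consequently
$\ell_k(Y_k)=\ps{y_2^0}{\varphi_k}$ for every $k$, both sides being zero for $k=m$. By
\eqref{mom2}, $y_2(T)=0$.
\end{proof}

\section{Proof of Theorem \ref{th main}}\label{sec main}

\subsection{Positive controllability result}

Assume \eqref{cond}. The system is autonomous, so we can apply items (i), (ii) and
(iii) of Proposition \ref{prop controls} on three consecutive intervals of length
$T/3$. If no index is degenerate, we take $v=0$ on the second interval. This steers any
$y^0$ to zero at time $T$.

By linearity, $y^0$ can then be steered to the final state of any uncontrolled solution.
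These states have the form
$(e^{T\partial_{xx}}\eta_1,\ e^{T\partial_{xx}}\eta_2+K\eta_1)$, where
$\eta_1,\eta_2\in L^2(0,\pi)$ are arbitrary and $K$ is a linear operator. The Dirichlet
heat semigroup has dense range. Choosing first $\eta_1$ and then $\eta_2$, we see that
these states are dense, which proves approximate controllability.

\subsection{Negative controllability result}

Assume that $\ell_m\equiv0$ on $E_m$ for some $m$. Then $m$ is degenerate, so it is
unique by Lemma \ref{lem space}. The bounded operator
\[
R:D\to L^2((0,\pi)\setminus\omega),\qquad Rw:=(w''+m^2w)|_{(0,\pi)\setminus\omega},
\]
has kernel $E_m$, and it is onto. Indeed, any $f\in L^2((0,\pi)\setminus\omega)$ can be
extended to $\omega$ in such a way that $\ps f{\varphi_m}=0$, and then
$\sum_{k\neq m}(m^2-k^2)^{-1}\ps f{\varphi_k}\varphi_k$ is a preimage of $f$. By the
open mapping theorem, $\ell_m$ is the composition of $R$ with a continuous linear form.
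In other words, there is $\psi\in L^2(0,\pi)$, equal to zero in $\omega$, such that
\[
\ell_m(w)=\ps{w''+m^2w}{\psi}\qquad\text{for all }w\in D .
\]
Take $w=Y_m$. Since $\ps{V_m}\psi=0$, identity \eqref{eq Y} gives
$\ell_m(Y_m)=\ps{e^{m^2T}y_1(T)-y_1^0}{\psi}$. With
$\Lambda(y):=\ps{y_1}\psi+\ps{y_2}{\varphi_m}$, identity \eqref{mom2} becomes
\begin{equation}\label{invariant}
\Lambda(y(T))=e^{-m^2T}\Lambda(y^0)\qquad\text{for all }T>0\text{ and all }v\in L^2(Q_T).
\end{equation}
As $\Lambda$ is a nonzero continuous linear form, the system is not approximately
controllable, and $y(T)=0$ is impossible when $\Lambda(y^0)\neq0$.

Conversely, let $\Lambda(y^0)=0$. Item (i) of Proposition \ref{prop controls} provides a
control with $y_1(T/2)=0$. Then $\ps{y_2(T/2)}{\varphi_m}=0$ by \eqref{invariant}, and
item (iii), applied on $(T/2,T)$, gives $y(T)=0$. \qed

\section{Proof of Theorem \ref{th lip}}\label{sec lip}

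By Theorem \ref{th main}, it suffices to show that $\ell_m\equiv0$ on $E_m$ if and only
if \eqref{exception} holds. An integration by parts gives $\ell_m(w)=\ps Fw$, where
$F:=q\varphi_m-(p\varphi_m)'$. The space $E_m$ consists of the $w\in D$ which are equal
to $\alpha\varphi_m$ in $(0,a)$ and to $\beta\varphi_m$ in $(b,\pi)$ for some
$\alpha,\beta\in\mathbb R$. It contains $\mathcal C_c^\infty(\omega)$, and every pair
$(\alpha,\beta)$ occurs. Hence $\ell_m\equiv0$ on $E_m$ if and only if
\[
F=0\ \text{ a.e. in }\omega,\qquad\int_0^aF\varphi_m=0,\qquad\int_b^\pi F\varphi_m=0 .
\]
Given the first two conditions, the third is equivalent to $\int_0^\pi F\varphi_m=0$.
Finally, from $F\varphi_m=(q-\frac12p')\varphi_m^2-\frac12(p\varphi_m^2)'$ we obtain
\[
\int_0^\pi F\varphi_m=I_m(p,q)
\qquad\text{and}\qquad
\int_0^aF\varphi_m=I_{a,m}(p,q)-\tfrac12\,p(a)\varphi_m(a)^2 .
\]
The three conditions are therefore those of \eqref{exception}. \qed

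\section{Comments and open problems}\label{sec comments}

Only Section \ref{sec lip} uses the fact that $\omega$ is an interval. Theorem
\ref{th main} holds, with the same proof, for every nonempty open set
$\omega\subseteq(0,\pi)$.

The first equality of \eqref{exception}, which says that $m$ is degenerate, can be
written $p\varphi_m'=(q-p')\varphi_m$ in $\omega$. It fails for every $m$ in each of the
following situations:
\begin{itemize}
\item on some subinterval of $\omega$, $p\equiv0$ and $q\not\equiv0$;
\item on some subinterval of $\omega$, $p$ and $q$ are constant and not both zero;
\item $a=0$ and $p(0)\neq0$, or $b=\pi$ and $p(\pi)\neq0$.
\end{itemize}
For System \eqref{syst}, we thus recover the sufficient conditions of \cite{GBdT},
\cite{DL16} and \cite{BCGdT}, using only items (i) and (iii) of Proposition
\ref{prop controls}.

The constructions in (i) and (iii) steer any datum into a space of dimension at most
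one. From there, one could also conclude with the abstract compactness--uniqueness
theorem of Olive \cite[Th.~2.1]{Oli}, which describes the null controllable states of
any system that is null controllable up to finite dimensional spaces. In our setting,
item (ii) and identity \eqref{invariant} do this directly.

We have not revisited the results of \cite{Dup} on disjoint supports and on boundary
controls. When \eqref{meet} fails, every index is degenerate, and a first component
supported in $\omega$ has no effect on $y_2$. In higher dimension, the reduction to a
scalar equation controlled by $y_1$ is still available, but Lemmas \ref{lem time} and
\ref{lem space} are one-dimensional. We do not know whether Fattorini's test, together
with the analogue of \eqref{meet}, implies null controllability in that setting.

\begin{thebibliography}{99}

\bibitem{ABM} D. Allonsius, F. Boyer and M. Morancey, Spectral analysis of discrete
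elliptic operators and applications in control theory. \emph{Numer. Math.} \textbf{140}
(2018) 857--911.

\bibitem{AKBGBdT} F. Ammar Khodja, A. Benabdallah, M. Gonz\'alez-Burgos and L. de Teresa,
New phenomena for the null controllability of parabolic systems: minimal time and
geometrical dependence. \emph{J. Math. Anal. Appl.} \textbf{444} (2016) 1071--1113.

\bibitem{BCGdT} A. Benabdallah, M. Cristofol, P. Gaitan and L. de Teresa,
Controllability to trajectories for some parabolic systems of three and two equations
by one control force. \emph{Math. Control Relat. Fields} \textbf{4} (2014) 17--44.

\bibitem{BM} F. Boyer and M. Morancey, Distributed null controllability of some 1D
cascade parabolic systems. \emph{Ann. Math. Blaise Pascal} \textbf{32} (2025) 221--280.

\bibitem{BO} F. Boyer and G. Olive, Approximate controllability conditions for some
linear 1D parabolic systems with space-dependent coefficients. \emph{Math. Control
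Relat. Fields} \textbf{4} (2014) 263--287.

\bibitem{CL} J.-M. Coron and P. Lissy, Local null controllability of the
three-dimensional Navier--Stokes system with a distributed control having two vanishing
components. \emph{Invent. Math.} \textbf{198} (2014) 833--880.

\bibitem{Dupouy} A. Dupouy, \emph{Approximate and null controllability of a parabolic
system with coupling terms of order one}. Master thesis supervised by F. Boyer (2023),
arXiv:2410.10307.

\bibitem{Dup} M. Duprez, Controllability of a $2\times2$ parabolic system by one force
with space-dependent coupling term of order one. \emph{ESAIM: COCV} \textbf{23} (2017)
1473--1498, arXiv:1701.05315.

\bibitem{DL16} M. Duprez and P. Lissy, Indirect controllability of some linear parabolic
systems of $m$ equations with $m-1$ controls involving coupling terms of zero or first
order. \emph{J. Math. Pures Appl.} \textbf{106} (2016) 905--934.

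\bibitem{DL18} M. Duprez and P. Lissy, Positive and negative results on the internal
controllability of parabolic equations coupled by zero- and first-order terms.
\emph{J. Evol. Equ.} \textbf{18} (2018) 659--680.

\bibitem{Fat} H. O. Fattorini, Some remarks on complete controllability.
\emph{SIAM J. Control} \textbf{4} (1966) 686--694.

\bibitem{FR} H. O. Fattorini and D. L. Russell, Exact controllability theorems for linear
parabolic equations in one space dimension. \emph{Arch. Rational Mech. Anal.}
\textbf{43} (1971) 272--292.

\bibitem{GBPG} M. Gonz\'alez-Burgos and R. P\'erez-Garc\'ia, Controllability results for
some nonlinear coupled parabolic systems by one control force. \emph{Asymptot. Anal.}
\textbf{46} (2006) 123--162.

\bibitem{GBdT} M. Gonz\'alez-Burgos and L. de Teresa, Controllability results for cascade
systems of $m$ coupled parabolic PDEs by one control force. \emph{Port. Math.}
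\textbf{67} (2010) 91--113.

\bibitem{Gue} S. Guerrero, Null controllability of some systems of two parabolic
equations with one control force. \emph{SIAM J. Control Optim.} \textbf{46} (2007)
379--394.

\bibitem{Lag} J. Lagnese, Control of wave processes with distributed controls supported
on a subregion. \emph{SIAM J. Control Optim.} \textbf{21} (1983) 68--85.

\bibitem{MRR} P. Martin, L. Rosier and P. Rouchon, Null controllability of the heat
equation using flatness. \emph{Automatica} \textbf{50} (2014) 3067--3076.

\bibitem{Oli} G. Olive, Compactness--uniqueness method for null controllability.
Preprint (2026), arXiv:2611.14790.

\end{thebibliography}

\end{document}
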